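\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\0}{\bm{0}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\m}{\bm{m}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\cA}{\mathcal{A}}
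\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\New}{New}

\begin{document}

\title{A direct proof of the algebraic independence of the partial derivatives of certain entire functions generated by linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ide and Tanaka constructed, in any number of variables, an entire function whose partial derivatives of all orders at all algebraic points are algebraically independent. We give a short proof of their main theorem which quotes no result from Mahler's method. In Section~\ref{sec:2} we reduce the theorem to a statement on infinite sums and products of values of rational functions. In Section~\ref{sec:3} we show that the partial sums and products, regarded as sequences, satisfy no algebraic relation, and we pass to their limits with one auxiliary function. This rests on the absence of rational solutions of two functional equations, which we read off from the edges of Newton polytopes in Section~\ref{sec:4}.
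\end{abstract}

\section{Introduction and the main results}\label{sec:1}

Few entire functions are known whose values and derivatives at algebraic points are all algebraically independent, and examples in several variables are particularly hard to find. Let $a$ be algebraic with $0<|a|<1$. In one variable, Nishioka \cite{Ni86,Ni96} established this property, away from the origin, for $\sum_k a^{k!}x^k$ and for $\sum_k a^{d^k}x^k$ with an integer $d\geq2$. Further examples come from linear recurrences.

Throughout the paper $\{R_k\}_{k\geq0}$ is a sequence of nonnegative integers, not identically zero, with
\begin{equation}\label{eq:rec}
R_{k+n}=c_1R_{k+n-1}+\cdots+c_nR_k\qquad(k\geq0),
\end{equation}
where $c_1,\ldots,c_n\in\N$ and $c_n\neq0$. We put $\Phi(X)=X^n-c_1X^{n-1}-\cdots-c_n$ and always assume the following condition.
\begin{itemize}
\item[(ND)] Neither $1$ nor $-1$ is a root of $\Phi$, no quotient of two distinct roots of $\Phi$ is a root of unity, and $\{R_k\}_{k\geq0}$ is not a geometric progression.
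\end{itemize}
Then $R_k$ grows exponentially (Lemma~\ref{lem:rec}). Tanaka \cite{Ta11} treated the product $\prod_k(1-a^{R_k}y)$ at the nonzero algebraic points other than its zeros. Ide \cite{Ide} included the zeros and obtained an example in two variables. Ide and Tanaka \cite{IT} then reached an arbitrary number of variables, as follows.

Let $s\geq1$, and fix multiplicatively independent algebraic numbers $a_1,\ldots,a_s$ with $0<|a_i|<1$. With $\y=(y_1,\ldots,y_s)$, put
\begin{gather*}
G_i(y_i)=\prod_{k=0}^\infty\bigl(1-a_i^{R_k}y_i\bigr),\qquad
H_i(y_i)=\sum_{k=0}^\infty\frac{a_i^{R_k}}{1-a_i^{R_k}y_i},\\
G(\y)=\prod_{i=1}^sG_i(y_i),\qquad
H(\y)=\sum_{k=0}^\infty\prod_{i=1}^s\frac{a_i^{R_k}}{1-a_i^{R_k}y_i},\qquad
\Theta(\y)=G(\y)H(\y).
\end{gather*}
The function $\Theta$ is entire. Let $N_{i,\beta}$ be the order of vanishing of $G_i$ at $\beta$. We write $f^{(\m)}$ for the partial derivative of $f$ of order $\m=(m_1,\ldots,m_s)\in\N^s$.

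\begin{mainthm}[Ide and Tanaka {\cite[Main Theorem 1.1]{IT}}]\label{thm:main}
Under the condition {\rm(ND)}, the numbers
\[
\Theta^{(\m)}(\bbeta)\qquad\bigl(\bbeta=(\beta_1,\ldots,\beta_s)\in\Qbar^s,\ \ m_i\geq N_{i,\beta_i}\ \text{for}\ 1\leq i\leq s\bigr)
\]
are algebraically independent.
\end{mainthm}

If $\{R_k\}$ is strictly increasing, then every $N_{i,\beta}$ is at most $1$. This gives the example announced in the abstract.

\begin{cor}[{\cite[Corollary 1.2]{IT}}]
Suppose moreover that $\{R_k\}$ is strictly increasing, and let $\Xi=\Theta^{(1,\ldots,1)}$. Then the numbers $\Xi^{(\m)}(\bbeta)$ $(\bbeta\in\Qbar^s,\ \m\in\N^s)$ are algebraically independent.
\end{cor}

The proof in \cite{IT} is the only one we know, and it is the route described in the recent account \cite{NTT}. It uses two criteria of Kubota \cite{Ku}, one for values and one for functions, and Masser's vanishing theorem \cite{Mas} through \cite{Ta96}. It also uses and extends Tanaka's generic point argument \cite{Ta99}, and it takes the case $s=1$ from \cite{Ide}. We assume none of these results. For every $s\geq1$ we deduce Main Theorem~\ref{thm:main} from the next theorem, in which
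\[
\bX=(X_1,\ldots,X_s),\qquad \x(k)=\bigl(x_1(k),\ldots,x_s(k)\bigr)=\bigl(a_1^{R_k},\ldots,a_s^{R_k}\bigr).
\]

\begin{thm}\label{thm:general}
Let $r_1,\ldots,r_I,e_1,\ldots,e_J\in\Qbar(\bX)$ be regular at the origin, with $r_j(\0)=0$ and $e_j(\0)=1$. Suppose that the $r_j$ are linearly independent over $\Qbar$ and that the $e_j$ are multiplicatively independent. Let $k_0\geq0$ be such that all these functions are regular, and the $e_j$ are nonzero, at $\x(k)$ for every $k\geq k_0$. Then the numbers
\begin{equation}\label{eq:numbers}
\sum_{k\geq k_0}r_j(\x(k))\quad(1\leq j\leq I),\qquad
\prod_{k\geq k_0}e_j(\x(k))\quad(1\leq j\leq J)
\end{equation}
are algebraically independent.
\end{thm}

Two changes make the proof short. First, we prove the independence of the \emph{partial} sums and products, as sequences in $k$, rather than that of Mahler functions. This is exactly the nonvanishing statement which the auxiliary function requires, so no vanishing theorem for power series and no general criterion is needed. Secondly, we exclude rational solutions of the functional equations by looking at the first and the last member of an orbit in a finite set of lines. This one observation covers poles, zeros and polynomial solutions. Beyond standard algebra and the basic inequalities for heights, we quote only classical theorems of Strassman, Borel and Ostrowski, each stated where it is used.

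Several ideas are borrowed. Discarding the first terms of $\{R_k\}$ and recovering them by triangular relations comes from \cite{Ide,IT}. The auxiliary function with parameters goes back to Mahler \cite{Mah}; see \cite{Ku}, \cite[Chapter 3]{NiBook} and, for a general theory, \cite{AF}. Lemma~\ref{lem:skolem} is proved by Skolem's $p$-adic method and is not new: it also follows from Laurent's theorem \cite{La} and the Skolem--Mahler--Lech theorem. The minimal relation argument in Lemma~\ref{lem:partial} is the standard one behind Kubota's criterion for functions. Theorem~\ref{thm:rational} is a variant of \cite[Theorems 1 and 2]{Ta99} and \cite[Theorem 3.7]{IT}. Its proof here adapts Abramov's dispersion argument \cite{Ab}, which has been used for Mahler equations in one variable in \cite{AZ}.

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:2}

In this section we assume Theorem~\ref{thm:general}.

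\subsection{Preparation for the proof of Main Theorem \ref{thm:main}}

\begin{lem}\label{lem:tri}
Let $F$ be a subfield of $\C$. Let $\eta_\iota$ be complex numbers, algebraically independent over $F$, indexed by a partially ordered set in which each element has finitely many predecessors. Suppose that
\[
\eta'_\iota=b_\iota\eta_\iota+d_\iota,\qquad b_\iota,d_\iota\in F(\eta_\kappa\mid\kappa<\iota),\quad b_\iota\neq0.
\]
Then the $\eta'_\iota$ are algebraically independent over $F$.
\end{lem}

\begin{proof}
Any finite set of indices lies in a finite set $T$ closed under taking predecessors. By induction on $\#T$ we have $F(\eta'_\iota\mid\iota\in T)=F(\eta_\iota\mid\iota\in T)$, and this field has transcendence degree $\#T$ over $F$.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:main}}

It suffices to treat the points $\bbeta\in\cB^s$ for a finite set $\cB\subset\Qbar$. Choose $k_0$ such that $|\beta x_i(k)|<1$ for all $\beta\in\cB$, all $i$ and all $k\geq k_0$. Define $\wG_i,\wH_i,\wG,\wH$ like $G_i,H_i,G,H$, but with $k$ running over $k\geq k_0$.

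The constant $1$ and the functions
\[
\Bigl(\frac{X}{1-\beta X}\Bigr)^{m+1}=\frac1{(X^{-1}-\beta)^{m+1}}\qquad(\beta\in\cB,\ m\geq0)
\]
are linearly independent, by the uniqueness of partial fractions in $X^{-1}$. Hence so are the products $\phi_1(X_1)\cdots\phi_s(X_s)$ with each $\phi_i$ taken from this list. Summing such a product over the points $\x(k)$ $(k\geq k_0)$ gives $\wH_i^{(m)}(\beta)/m!$ if exactly one factor is nonconstant, and $\wH^{(\m)}(\bbeta)/(m_1!\cdots m_s!)$ if all factors are. Also, the polynomials $1-\beta X_i$ with $\beta\neq0$ are multiplicatively independent. Theorem~\ref{thm:general} therefore shows the following.
\begin{itemize}
\item[(A)] The numbers $\wG_i(\beta)$ $(\beta\in\cB\setminus\{0\})$ and $\wH_i^{(m)}(\beta)$ $(\beta\in\cB,\ m\geq0)$, where $1\leq i\leq s$, are algebraically independent. Let $F$ be the field they generate over $\Qbar$.
\item[(B)] If $s\geq2$, the numbers $\wH^{(\m)}(\bbeta)$ $(\bbeta\in\cB^s,\ \m\in\N^s)$ are algebraically independent over $F$.
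\end{itemize}

We have $G_i=P_i\wG_i$, where $P_i$ is a polynomial over $\Qbar$ which vanishes to order exactly $N_{i,\beta}$ at each $\beta\in\cB$. Since $\wG_i'=-\wG_i\wH_i$ and $\wG_i(0)=1$, all derivatives of $\wG_i$ and $G_i$ at points of $\cB$ lie in $F$. More precisely, for $N=N_{i,\beta}$ and $m\geq0$, the Leibniz rule gives
\begin{align*}
G_i^{(N)}(\beta)&\in\Qbar^\times\,\wG_i(\beta),\\
G_i^{(N+m+1)}(\beta)&\in\Qbar^\times\,\wG_i(\beta)\wH_i^{(m)}(\beta)+\Qbar\bigl[\wG_i(\beta),\wH_i(\beta),\ldots,\wH_i^{(m-1)}(\beta)\bigr].
\end{align*}
Apply Lemma~\ref{lem:tri} over $\Qbar$ to the numbers in (A), arranged in the chains $\wG_i(\beta)$, $\wH_i(\beta)$, $\wH_i'(\beta),\ldots$ with the first member omitted when $\beta=0$. We find that the numbers $G_i^{(m)}(\beta)$ with $\beta\in\cB$, $m\geq N_{i,\beta}$ and $(m,\beta)\neq(0,0)$ are algebraically independent. This settles the case $s=1$, where $\Theta=-G_1'$.

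Let $s\geq2$. Then
\[
\Theta=G\wH+Q\wG,\qquad Q=P_1(y_1)\cdots P_s(y_s)\,(H-\wH)\in\Qbar[\y].
\]
At $\bbeta\in\cB^s$ the Taylor coefficients of $G$ and of $Q\wG$ lie in $F$. Moreover, $G$ is the product of $\prod_i(y_i-\beta_i)^{N_{i,\beta_i}}$ and a function which is nonzero at $\bbeta$. Hence, with $\bm N=(N_{1,\beta_1},\ldots,N_{s,\beta_s})$,
\[
\Theta^{(\bm N+\m)}(\bbeta)\in F^\times\,\wH^{(\m)}(\bbeta)+\sum_{\bm\mu<\m}F\,\wH^{(\bm\mu)}(\bbeta)+F,
\]
where $\N^s$ is ordered componentwise. By (B) and Lemma~\ref{lem:tri}, these numbers are algebraically independent over $F$. \qed

\medskip
As they are independent over $F$, the argument also proves the joint independence with the derivatives of the $G_i$ stated in \cite[Theorem 1.5]{IT}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:3}

\subsection{Preparation for the proof of Theorem \ref{thm:general}}

We write $\sigma$ for the shift of sequences, $(\sigma S)(k)=S(k+1)$. Let $\cL\cong\Z^n$ be the group of integer sequences satisfying the recurrence \eqref{eq:rec}. It contains $R=\{R_k\}$, and $\sigma$ acts on it with determinant $\pm c_n\neq0$.

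\begin{lem}\label{lem:rec}
\begin{enumerate}
\item If $S\in\cL$ is constant on an infinite arithmetic progression, then $S=0$.
\item For $l\geq1$, the sequence $\sigma^lR$ is not a scalar multiple of $R$.
\item There is $\rho>1$ such that every nonzero $S\in\cL$ with nonnegative terms satisfies $S(k)\asymp\rho^k$ for large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho_1,\rho_2,\ldots$ be the distinct roots of $\Phi$. None is a root of unity, because $\pm1$ are excluded and a nonreal root of unity $\zeta$ would give the quotient $\zeta/\bar\zeta$. So for each $d\geq1$ the numbers $1,\rho_1^d,\rho_2^d,\ldots$ are distinct and nonzero. Writing $S(k)=\sum_jq_j(k)\rho_j^k$ with polynomials $q_j$ and restricting to a progression of difference $d$, we obtain (i).

Write $R$ in this form. If $\sigma^lR=cR$, then $\rho_j^lq_j(k+l)=cq_j(k)$, so each nonzero $q_j$ is constant and has $\rho_j^l=c$. There is only one such $j$, so $R$ is geometric, contrary to (ND). This proves (ii).

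Since $\Phi(1)=1-\sum c_j$ is nonzero, it is negative, and $\Phi$ has a root $\rho>1$. For $S$ as in (iii) we have $S(k+n)\geq S(k)$, so $S(k)>0$ for all large $k$ by (i). Bounds $C^{-1}\rho^k\leq S(k)\leq C\rho^k$ for $n$ consecutive $k$ extend to all later $k$ by the recurrence.
\end{proof}

Put $\Lambda=\cL^s$. For $\lambda=(\lambda_1,\ldots,\lambda_s)\in\Lambda$ define the sequence
\[
z^\lambda(k)=a_1^{\lambda_1(k)}\cdots a_s^{\lambda_s(k)}.
\]
Then $z^{\lambda+\mu}=z^\lambda z^\mu$ and $\sigma z^\lambda=z^{\sigma\lambda}$. The next proof uses two classical facts.

\smallskip\noindent
\emph{Strassman's theorem} \cite[Chapter 4]{Ca}. A nonzero power series over $\Q_p$ whose coefficients tend to $0$ has only finitely many zeros in $\Z_p$.

\smallskip\noindent
\emph{Borel's theorem} \cite{Bo}. If $E_1,\ldots,E_m$ are entire functions, no two of which differ by a constant, then $e^{E_1},\ldots,e^{E_m}$ are linearly independent over $\C$.

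\begin{lem}\label{lem:skolem}
A nontrivial finite linear combination $\sum_\lambda b_\lambda z^\lambda$ with $b_\lambda\in\Qbar$ vanishes for only finitely many $k$.
\end{lem}

\begin{proof}
Choose an odd prime $p\nmid c_n$ and an embedding into $\Q_p$ of the field generated by the $a_i$ and $b_\lambda$, under which the $a_i$ are units. All but finitely many completely split primes will do. Put $\ell_i=(p-1)^{-1}\log(a_i^{p-1})\in p\Z_p$. Choose $d\geq1$ with $\sigma^{2d}\equiv\sigma^d\pmod{p(p-1)}$ on $\cL$. Then $\sigma^d\equiv1\pmod p$, so $\sigma^{dt}=\exp(tD)$ for $t\in\N$, where $D=\log\sigma^d\equiv0\pmod p$ is a matrix over $\Z_p$.

Suppose that there are infinitely many zeros. Then infinitely many have the form $k_1+dt$ $(t\in\N)$ for a fixed $k_1\geq d$. The integers $\lambda_i(k_1+dt)-\lambda_i(k_1)$ are divisible by $p-1$. Therefore
\[
z^\lambda(k_1+dt)=z^\lambda(k_1)\exp E_\lambda(t),\qquad
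E_\lambda(t)=\sum_{i=1}^s\ell_i\cdot\bigl((\exp(tD)-1)\lambda_i\bigr)(k_1).
\]
The power series $E_\lambda$ has no constant term, and its coefficients lie in $p\Z_p$ and tend to $0$. So the coefficients of $\exp E_\lambda$ tend to $0$, and Strassman's theorem gives
\begin{equation}\label{eq:formal}
\sum_\lambda b_\lambda z^\lambda(k_1)\exp E_\lambda(t)=0\quad\text{in }\Q_p[[t]].
\end{equation}
The $E_\lambda$ are distinct. Indeed, if $E_\lambda=E_\mu$, then $z^{\lambda-\mu}$ is constant on our progression. So is each $\lambda_i-\mu_i$, by the multiplicative independence of the $a_i$, and $\lambda=\mu$ by Lemma~\ref{lem:rec}(i).

Now embed into $\C$ the finitely generated field $\Q(a_i,b_\lambda,\ell_i,\text{entries of }D)$. Each $E_\lambda$ is a linear combination of the entries of $\exp(tD)-1$, so the $E_\lambda$ become distinct entire functions vanishing at $0$. Then \eqref{eq:formal} contradicts Borel's theorem.
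\end{proof}

Let $\cS$ be the ring of sequences of algebraic numbers, two sequences being identified if they agree for all large $k$. The elements of $\cS$ fixed by $\sigma$ are the constants. Let $U_0,\ldots,U_{n-1}$ be the basis of $\cL$ with $U_j(k)=\delta_{jk}$ for $0\leq k<n$, and put
\[
z_{ij}(k)=a_i^{U_j(k)},\qquad\z=(z_{ij})_{1\leq i\leq s,\ 0\leq j<n}.
\]
By Lemma~\ref{lem:skolem}, the $\Qbar$-span $\cA\subset\cS$ of the $z^\lambda$ is a Laurent polynomial ring in the $ns$ independent variables $z_{ij}$, and its nonzero elements are invertible in $\cS$. Thus $\cS$ contains the rational function field $\cK=\Qbar(\z)$, and $\sigma\cK\subset\cK$. Since $\sigma^lR=\sum_jR_{l+j}U_j$, we have
\begin{equation}\label{eq:monomial}
x_i(k+l)=\prod_{j=0}^{n-1}z_{ij}(k)^{R_{l+j}}\qquad(k,l\geq0).
\end{equation}
In particular, the sequences $x_1,\ldots,x_s$ are algebraically independent monomials in $\cA$. The following theorem is proved in Section~\ref{sec:4}.

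\begin{thm}\label{thm:rational}
Let $r,e\in\Qbar(\bX)$ be regular at the origin, with $r(\0)=0$ and $e(\0)=1$.
\begin{enumerate}
\item If $\sigma f-f=r(\x)$ for some $f\in\cK$, then $r=0$.
\item If $\sigma f=e(\x)f$ for some $f\in\cK^\times$, then $e=1$.
\end{enumerate}
\end{thm}

\subsection{A lemma on the partial sums and products}

In the setting of Theorem~\ref{thm:general}, put
\[
v_j(k)=\sum_{k_0\leq l<k}r_j(\x(l)),\qquad w_j(k)=\prod_{k_0\leq l<k}e_j(\x(l)).
\]
Let $\bv=(v_1,\ldots,v_I)$ and $\bw=(w_1,\ldots,w_J)$, and let $\bV,\bW$ be corresponding tuples of indeterminates.

\begin{lem}\label{lem:partial}
No nonzero $Q\in\cK[\bV,\bW]$ satisfies $Q(\bv,\bw)=0$ in $\cS$.
\end{lem}

\begin{proof}
Extend $\sigma$ to $\cK[\bV,\bW]$ by $\sigma V_j=V_j+r_j(\x)$ and $\sigma W_j=e_j(\x)W_j$. The $v_j$ and $w_j$ obey the same rules, so $\sigma$ maps relations to relations. It also preserves leading monomials in the lexicographic order. Suppose that a nonzero relation exists. Take one, $Q$, with leading coefficient $1$ and least leading monomial $\bV^\mu\bW^\nu$. By minimality, $\sigma Q=e^\nu Q$, where $e^\nu=\prod_je_j(\x)^{\nu_j}$.

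Write $Q=\sum_\kappa Q_\kappa(\bV)\bW^\kappa$, so that $\sigma Q_\kappa=e^{\nu-\kappa}Q_\kappa$. If $Q_\kappa\neq0$, its leading coefficient $f$ satisfies $\sigma f=e^{\nu-\kappa}f$. Theorem~\ref{thm:rational}(ii) and the multiplicative independence of the $e_j$ then give $\kappa=\nu$. Hence $Q=Q_\nu(\bV)\bW^\nu$ with $\sigma Q_\nu=Q_\nu$, and $Q_\nu\notin\cK$ because the $w_j$ are invertible in $\cS$.

The operators $\partial/\partial V_j$ commute with $\sigma$. Differentiating $Q_\nu$ suitably, we obtain a $\sigma$-invariant polynomial $\sum_jb_jV_j-f$ of degree exactly $1$. Invariance means that $\sigma b_j=b_j$, so $b_j\in\Qbar$, and that $\sigma f-f=\sum_jb_jr_j(\x)$. By Theorem~\ref{thm:rational}(i), $\sum_jb_jr_j=0$. This contradicts the linear independence of the $r_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $K$ be a number field containing the $a_i$ and the coefficients of the $r_j$ and $e_j$. Let $h$ be the absolute logarithmic height. We use the following standard facts \cite[Chapter 3]{Wa}, for $\alpha,\alpha',\alpha_j\in K$.
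\begin{itemize}
\item $h(\alpha+\alpha')\leq h(\alpha)+h(\alpha')+\log2$, \ $h(\alpha\alpha')\leq h(\alpha)+h(\alpha')$, \ and $h(1/\alpha)=h(\alpha)$ if $\alpha\neq0$.
\item If a polynomial $A$ over $K$ has degree at most $N$ in each variable, then $h(A(\alpha_1,\alpha_2,\ldots))\leq N\sum_jh(\alpha_j)+O_A(1)$.
\item (Liouville's inequality.) If $\alpha\neq0$, then $\log|\alpha|\geq-[K:\Q]\,h(\alpha)$.
\end{itemize}
Consider the points $\omega_k=(\bv(k),\bw(k),\z(k))$. By Lemma~\ref{lem:rec}(iii), the numbers $r_j(\x(l))$ and $e_j(\x(l))$ have height $O(\rho^l)$. Since $\sum_{l<k}\rho^l=O(\rho^k)$, all coordinates of $\omega_k$ have height $O(\rho^k)$. Hence there are constants $\gamma_1,\gamma_2>0$, with $\gamma_2$ independent of $A$ and $N$, such that for large $k$
\begin{gather}
|z_{ij}(k)|\leq\exp(-\gamma_1\rho^k),\label{eq:small}\\
A(\omega_k)=0\quad\text{or}\quad\log|A(\omega_k)|\geq-\gamma_2N\rho^k-O_A(1)\label{eq:liouville}
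\end{gather}
whenever $A$ is a polynomial over $K$ of degree at most $N$ in each variable. Fix an integer $C>\gamma_2/\gamma_1$.

Let $\bZ=(Z_{ij})$ be $ns$ indeterminates, and let $M_l(\bZ)$ be the $s$-tuple of monomials $\prod_jZ_{ij}^{R_{l+j}}$ $(1\leq i\leq s)$. Their degrees are positive and grow exponentially with $l$. So
\[
f_j(\bZ)=\sum_{l\geq0}r_j(M_l(\bZ)),\qquad g_j(\bZ)=\prod_{l\geq0}e_j(M_l(\bZ))
\]
are convergent power series over $K$, with $f_j(\0)=0$ and $g_j(\0)=1$. By \eqref{eq:monomial}, for all large $k$ the numbers \eqref{eq:numbers} equal $v_j(k)+f_j(\z(k))$ and $w_j(k)g_j(\z(k))$.

Suppose that they are a zero of a nonzero polynomial $P\in\Z[\bV,\bW]$. Put
\[
\Psi(\bV,\bW,\bZ)=P\bigl(V_1+f_1(\bZ),\ldots,V_I+f_I(\bZ),\,W_1g_1(\bZ),\ldots,W_Jg_J(\bZ)\bigr).
\]
Then $\Psi(\omega_k)=0$ for all large $k$, while $\Psi(\bV,\bW,\0)=P\neq0$.

For large $N$ there are polynomials $A_0,\ldots,A_N\in K[\bV,\bW,\bZ]$, not all zero and of degree at most $N$ in each variable, such that
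\[
E=A_0+A_1\Psi+\cdots+A_N\Psi^N
\]
has order at least $CN$ as a power series in $\bZ$ over $K[\bV,\bW]$. Indeed, there are $(N+1)^{I+J+ns+1}$ unknown coefficients, and the number of homogeneous linear conditions is at most
\[
(CN)^{ns}(N+N\deg P+1)^{I+J}=O(N^{I+J+ns}).
\]
Fix such an $N$. The series $\Psi$ has order $0$ in $\bZ$, and $K[\bV,\bW]$ is a domain. So dividing $E$ by a power of $\Psi$ does not change its order, and we may assume that $A_0\neq0$.

Now $E$ is a polynomial in $\bV,\bW$ whose coefficients are convergent power series in $\bZ$ of order at least $CN$. The sequences $v_j$ and $w_j$ are bounded, so \eqref{eq:small} gives
\[
|A_0(\omega_k)|=|E(\omega_k)|=O\bigl(\exp(-C\gamma_1N\rho^k)\bigr)\qquad(k\to\infty).
\]
Since $C\gamma_1>\gamma_2$, it follows from \eqref{eq:liouville} that $A_0(\omega_k)=0$ for all large $k$. But $A_0(\bV,\bW,\z)$ is a nonzero element of $\cK[\bV,\bW]$, so this contradicts Lemma~\ref{lem:partial}. \qed

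\section{Proof of Theorem \ref{thm:rational}}\label{sec:4}

The ring $\cA$ is factorial, and its units are the monomials $bz^\lambda$ with $b\in\Qbar^\times$. The \emph{exponents} of $\sum b_\lambda z^\lambda$ are the $\lambda$ with $b_\lambda\neq0$. We regard them as points of $\Lambda\otimes\R$, on which $\sigma$ is an invertible linear map. By a \emph{line} we mean a one-dimensional subspace of $\Lambda\otimes\R$. The exponents of any polynomial in $\x$ lie in the subspace
\[
\Pi=\{(b_1R,\ldots,b_sR)\mid b_1,\ldots,b_s\in\R\},
\]
and Lemma~\ref{lem:rec}(ii) shows that $\sigma^l\Pi\cap\Pi=\{0\}$ for every integer $l\neq0$. We need three lemmas.

\begin{lem}\label{lem:lines}
Let $\cX$ and $\cY$ be finite sets of lines, with those of $\cY$ contained in $\Pi$. If each of the sets $\cX$, $\sigma\cX$, $\cY$ lies in the union of the other two, then $\cY$ is empty.
\end{lem}

\begin{proof}
Let $\delta\in\cY$. The lines $\sigma^l\delta$ $(l\in\Z)$ are distinct, and only $\delta$ itself belongs to $\cY$. The set $T=\{l\mid\sigma^l\delta\in\cX\}$ is finite, and it is nonempty because $\delta\in\cX\cup\sigma\cX$. For $l=\min T$ and for $l=1+\max T$, the line $\sigma^l\delta$ belongs to exactly one of $\cX$ and $\sigma\cX$, and hence to $\cY$. Thus $\min T=0=1+\max T$, which is absurd.
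\end{proof}

For nonzero $B\in\cA$, let $\New(B)$ be the convex hull of its exponents. Ostrowski's theorem \cite{Os} states that $\New(BB')=\New(B)+\New(B')$. Let $\cD(B)$ be the finite set of lines parallel to an edge of $\New(B)$, a segment being its own edge. Clearly $\cD(\sigma B)=\sigma\cD(B)$, and $\cD(B)$ is empty if and only if $B$ is a unit.

\begin{lem}\label{lem:edges}
$\cD(BB')=\cD(B)\cup\cD(B')$.
\end{lem}

\begin{proof}
Fix a line $\delta$. Consider the linear forms which vanish on $\delta$ but on no difference of two vertices, of any of the three polytopes, lying outside $\delta$. On each polytope such a form attains its maximum at a vertex or along an edge parallel to $\delta$. Every edge parallel to $\delta$ arises in this way, by perturbing a form which cuts it out. The maximizing face of $\New(B)+\New(B')$ is the sum of those of the summands, so it is an edge if and only if one of them is.
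\end{proof}

\begin{lem}\label{lem:coprime}
Let $\cA'$ be the span of the $z^\lambda$ with $\lambda$ in a subgroup $\Lambda'$ of $\Lambda$. Nonzero elements $A,B$ which are coprime in $\cA'$ remain coprime in $\cA$.
\end{lem}

\begin{proof}
We have $\cA=\bigoplus_\mu z^\mu\cA'$, where $\mu$ runs over representatives of $\Lambda/\Lambda'$. Suppose that $B$ divides $AC$, with $C=\sum_\mu z^\mu C_\mu$ and $C_\mu\in\cA'$. Then $B$ divides each $AC_\mu$ in the factorial ring $\cA'$. Hence it divides each $C_\mu$, and so it divides $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
In (i) we may assume that $r\neq0$, so that $f\neq0$ in both parts. Write $f=A/B$ in lowest terms in $\cA$. Write $r$ in case (i), or $e$ in case (ii), as $P/Q$ in lowest terms in $\Qbar[\bX]$; then $Q(\0)\neq0$. By Lemma~\ref{lem:coprime} for $\cA'=\sigma\cA$ and for $\cA'=\Qbar[x_1^{\pm1},\ldots,x_s^{\pm1}]$, the fractions $\sigma A/\sigma B$ and $P(\x)/Q(\x)$ are in lowest terms in $\cA$.

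(i) Since $\sigma f-f=r(\x)$, each of the denominators $B$, $\sigma B$, $Q(\x)$ divides the product of the other two. By Lemma~\ref{lem:edges}, we may apply Lemma~\ref{lem:lines} to $\cX=\cD(B)$ and $\cY=\cD(Q(\x))$. Thus $Q$ is a monomial, and it is constant because $Q(\0)\neq0$.

It follows that $B$ and $\sigma B$ divide each other, so they differ by a unit. Hence $\sigma$ permutes the finitely many differences of exponents of $B$. These differences are then periodic sequences, and so they vanish by Lemma~\ref{lem:rec}(i). Therefore $B$ is a unit and $f\in\cA$.

Now apply Lemma~\ref{lem:lines} again, with $\cX$ and $\cY$ the sets of lines spanned by the nonzero exponents of $f$ and of $r(\x)$, respectively. We find that $r$ is constant, so $r=r(\0)=0$.

(ii) Since $\sigma f=e(\x)f$, a comparison of the orders at each prime of $\cA$ shows that each of $AB$, $\sigma(AB)$, $P(\x)Q(\x)$ divides the product of the other two. By Lemmas~\ref{lem:edges} and \ref{lem:lines}, $PQ$ is a monomial. It is nonzero at the origin, so it is constant, and $e=e(\0)=1$.
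\end{proof}

\end{document}
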